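# A short proof of closed-string mirror symmetry for orbifold spheres

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal X=\mathbb P^1_{a_1,a_2,a_3}$ with all $a_i\ge2$, and let $L\subset\mathcal X$ be the Seidel Lagrangian. Let $\Lambda\supset\Lambda_0\supset\Lambda_+$ be the Novikov field over $\mathbb C$, its valuation ring and its maximal ideal. Write $R=\Lambda_0\langle\langle x_1,x_2,x_3\rangle\rangle$ for the ring of power series whose coefficients tend to $0$.

**Theorem.** Let $\tau\in H^*_{orb}(\mathcal X;\Lambda_0)$. The bulk-deformed potential $W_\tau$ of $L$ is defined and lies in $R\otimes\Lambda$. The Kodaira–Spencer map
$$\mathsf{KS}_\tau:QH^*_{orb}(\mathcal X,\tau)\longrightarrow \operatorname{Jac}(W_\tau)=\frac{R\otimes\Lambda}{(\partial_1W_\tau,\partial_2W_\tau,\partial_3W_\tau)},\qquad \alpha\longmapsto[\partial_\alpha W_\tau],$$
is a ring isomorphism. It carries $H^*_{orb}(\mathcal X;\Lambda_0)$ onto the image of $R$.

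**Previous results.** For $\tau$ with coefficients in $\Lambda_+$, the isomorphism is the main theorem of Amorim–Cho–Hong–Lau [ACHL]. It builds on [Se, CHL, CHKL] and on the toric theorem of Fukaya–Oh–Ohta–Ono [FOOO1].

Cho–Lee [CL] later constructed Kodaira–Spencer homomorphisms for more general Lagrangians, without a general proof of bijectivity. Closed–open maps for compact manifolds are developed in [AFOOO]. Mirror theorems with a cusp polynomial in place of the disc potential are proved in [IST, ST]. I know of no proof of the theorem of [ACHL] other than the original.

**What is new.** The proof below treats all $(a_1,a_2,a_3)$ at once.

| Step | In [ACHL] | Here |
|---|---|---|
| Convergence, energy bounds, choice of point cycle | A local area estimate, Gauss–Bonnet, three curvature cases and an arc count (§§4.1, 5) | One linear identity (§3) |
| Floer coboundaries lie in the Jacobian ideal | A minimal model, product computations and an induction (§4.2) | Reflection symmetry (Lemma 4) |
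| Bijectivity | Multiplicativity, a four-case monomial reduction and a flat deformation (§7, Appendix B) | Five identities and Nakayama's lemma (§5) |
| Multiplicativity | A cobordism for all pairs of classes | The same cobordism, needed only for twisted sectors (§6) |

The extension from $\Lambda_+$ to $\Lambda_0$ and the last sentence of the theorem require no extra work.

Several ideas are borrowed. Cancellation by reflection comes from [Se, CHL, ACHL], and the cobordism from [FOOO1, §2.6]. The five-generator ideal of §5 appears for polynomial unfoldings in [IST, §2]. Smith [Sm] used freeness over $\Lambda_0$ to shorten the toric proof.

No lemma of [ACHL] is used. As there, I take as given the general virtual-chain formalism in which $W_\tau$ is defined. The properties needed are listed in §2.

## 2. Setting

**The curve.** The immersed circle $L$ is a trefoil projection with double points $X_1,X_2,X_3$. Its complement consists of two triangles $M_\pm$ of area $1$ and three bigons $A_i$ of area $2$. The bigon $A_i$ is opposite $X_i$ and contains the orbifold point $p_i$ of order $a_i$.

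The reflection $\iota$ in the equator exchanges $M_\pm$, preserves each $A_i$ and $X_i$, and acts on the domain $S^1$ of $L$ by a half-turn. The six edges of $L$ alternate between *upper* edges, which have $M_+$ on their left, and *lower* edges, which have a bigon on their left. The nontrivial spin structure gives a disc of class $\beta$ the sign $(-1)^{\partial\beta\cdot o}$, where $o$ is a fixed point on an edge.

**The complex.** The Floer complex is
$$CF=\Omega^*(S^1)\oplus\langle X_i,\bar X_i\rangle_{i=1,2,3},$$
with $X_i$ odd and $\bar X_i$ even. A corner of a disc is *odd* if it switches branches as the corners of $M_\pm$ do, and *even* otherwise. Thus inputs $X_i$ and outputs $\bar X_i$ are odd corners. The output marked point is $z_0$.

Let $\pi:CF\to\mathbb C$ average the function component against an $\iota$-invariant probability measure on $S^1$. Then $\pi(\mathbf 1)=1$.

**The potential.** Write
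$$\tau=t_0\cdot 1+t\,[\mathrm{pt}]+\sum s_{ik}\phi_{ik},$$
where $\phi_{ik}$, $0<k<a_i$, is the twisted sector of age $k/a_i$ at $p_i$. Represent $[\mathrm{pt}]$ by any $\iota$-invariant cycle $\mathbf p$ away from $L$ and the $p_i$.

The operations $\mathfrak m_k^\tau$ count stable orbi-discs with weight $T^{\omega(\beta)}e^{t\,\mathbf p\cdot\beta}/l!$ and $l$ insertions of $\sum s_{ik}\phi_{ik}$. One adds $t_0\mathbf 1$ to $\mathfrak m_0^\tau$. For $b=T^{-3}\sum x_iX_i$, the potential is defined by
$$\sum_k\mathfrak m^\tau_k(b,\dots,b)=W_\tau\,\mathbf 1.$$
Proposition 3 shows that the left side has this form.

**Virtual chains.** See [FOOO2, F1] for the formalism, [AJ, F2] for corners, and [CR, CP] for orbifold points. The following properties hold class by class and assert no convergence.

* **(V1)** The moduli spaces carry oriented Kuranishi structures and CF-perturbations, called *data* below. The data are invariant under $\iota$ and under permutations of interior marks. They restrict to fibre products where discs or spheres bubble off, and are pulled back under forgetting a non-corner boundary input. They make the evaluation and domain maps used below submersive.

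  Push-forward by $ev_0$ satisfies Stokes' formula and the composition formula for fibre products. It gives the ordinary count on a regular fibre. In particular, one obtains a unital curved $A_\infty$-algebra whose area-zero differential is the de Rham differential, up to sign.

* **(V2)** Data prescribed compatibly on the boundary of a moduli space, or of its product with $[0,1]$, extend over the whole space.

* **(V3)** Constrain the stabilised domain to be a given disc $\sigma$ with one boundary and two interior marks. As $\sigma$ tends to a nodal disc, the push-forward tends to that of the corresponding oriented fibre products [FOOO1, §§2.6, 4.6].

We also use that $QH^*_{orb}(\mathcal X,\tau)$ is a commutative Frobenius algebra with unit $1$. Its nonzero pairings are $\langle1,[\mathrm{pt}]\rangle=1$ and $\langle\phi_{ik},\phi_{i,a_i-k}\rangle=1/a_i$. By the divisor and dimension axioms, its structure constants lie in $\mathbb C[s][[q]]$, where $q=T^8e^t$. It is therefore defined for all $\tau$ in the theorem.

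## 3. The degree identity

The group $H_2(S^2,L)$ is free on the five regions. Put $P_i=M_++A_i$. This is an embedded monogon whose only corner is odd and lies at $X_i$. Each edge of $L$ lies in the boundary of exactly one of $P_i$ and $\iota P_i$.

Modulo $M_+-M_-$, the classes $[S^2],P_1,P_2,P_3$ form a $\mathbb Z$-basis. Define integers $d,n_i$ by
$$\beta\equiv d\,[S^2]+\sum n_iP_i,\qquad |n|=n_1+n_2+n_3 .$$
Call an additive function $\ell$ of $\beta$ *balanced* if $\ell(M_+)=\ell(M_-)$. Every balanced function satisfies
$$\ell(\beta)=d\,\ell(S^2)+\sum n_i\,\ell(P_i).\tag{1}$$

Choose a vector field on $S^2$ with isolated zeros that makes an acute angle with every oriented branch of $L$. Let $w_0(\beta)$ count its zeros in $\beta$, with index and multiplicity. By Poincaré–Hopf, $w_0(M_\pm)=w_0(P_i)=1$ and $w_0(S^2)=2$.

Formula (1) now evaluates all the quantities we need. The first is additive because it is read off from the boundary of the lift of $\partial\beta$ to $S^1$.

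| Quantity | Value |
|---|---|
| number of odd minus even corners at $X_i$ | $n_i$ |
| multiplicity $m_i$ of $A_i$ in $\beta$ | $d+n_i$ |
| area $\omega(\beta)$ | $8d+3\lvert n\rvert$ |
| $\mathbf p\cdot\beta$ | $d+\sum\kappa_in_i$, where $\kappa_i=\mathbf p\cdot P_i$ |
| $w_0(\beta)$ | $2d+\lvert n\rvert$ |

**Lemma 1.** Consider a stable orbi-disc with $l$ interior marks, all twisted, and with $r$ boundary marks that are not odd corners. Put
$$e_i=\frac{m_i}{a_i}+\sum_{\text{marks at }p_i}(1-\text{age}).$$
Then $e_i$ is a nonnegative integer. It vanishes only if $m_i=0$ and there are no marks at $p_i$. The virtual dimension is
$$2(e_1+e_2+e_3-d-1)+r.\tag{2}$$

*Proof.* Holomorphicity gives $m_i\ge0$. On a nonconstant component, the local degree at a preimage of $p_i$ is congruent modulo $a_i$ to $a_i$ times its age. The ages on a constant component sum to an integer, as do the two ages at a node. Hence $m_i/a_i$ is congruent modulo $\mathbb Z$ to the sum of the ages of the marks at $p_i$. This proves the assertions about $e_i$.

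We have $T\mathcal X=TS^2\big(-\sum(1-1/a_i)p_i\big)$. So the desingularised pull-back of $T\mathcal X$ has degree
$$w=w_0-\sum m_i\Big(1-\frac1{a_i}\Big)-\sum\text{ages}=e_1+e_2+e_3-l-d$$
relative to our vector field.

Close up the boundary condition at each corner by the short counterclockwise rotation of lines. This respects the orientation of $L$ at an odd corner and adds a half-turn at an even corner. The Maslov index is therefore $\mu=2w+\#\{\text{even corners}\}$. Riemann–Roch gives the dimension $\mu+2l-2+\#\{\text{non-corner boundary marks}\}$, which is (2). ∎

Now regard $q$ as a formal variable. Set $t_0=0$, give the class $\beta$ the weight $q^d$, and insert $b=\sum x_iX_i$ along the boundary in all possible ways. Call the resulting operations $\mathfrak m_k^b$, and put $\delta=\mathfrak m_1^b$.

The coefficient of each monomial in $q,s,x$ is a finite sum, since $d$ and the corners determine the area. The $A_\infty$-relations hold monomial by monomial, since $d$ is additive.

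Call a series *tame* if it lies in $CF[s,x]((q))$. That is, the exponents of $q$ are bounded below, and each power of $q$ has a polynomial coefficient.

**Corollary 2.** Consider moduli spaces of bounded virtual dimension whose boundary inputs are all odd corners. Then $d$ is bounded below, and only finitely many are nonempty for each $d$. Hence any weighted sum over them is tame.

*Proof.* By (2), $0\le\sum e_i\le d+\text{const}$. An ordinary interior mark raises the dimension by $2$, so this remains true if such marks are allowed. Thus $d$ is bounded below. Fixing $d$ bounds the $m_i$ and the number of interior marks. It then bounds $n_i=m_i-d$, the number of inputs and the area. ∎

## 4. The potential

Write $\beta'$ for the class obtained from $\beta$ by exchanging $M_+$ and $M_-$. It has the same $d$ and $n_i$. Let $W_\beta$ be $\pi$ of the contribution of $\beta$ to $\mathfrak m_0^b$.

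**Proposition 3.** We have $\mathfrak m_0^b=W\mathbf 1$, where $W=\sum_\beta W_\beta\in\mathbb C[s,x]((q))$. Moreover $W_{\beta'}=W_\beta$.

*Proof.* By the parity of (2), the output is either a function ($r=1$, dimension $1$) or some $\bar X_i$ ($r=0$, dimension $0$). In both cases
$$e_1+e_2+e_3=d+1,\qquad\text{equivalently}\qquad w+l=1.\tag{3}$$

We compute the orientation sign of the reflection from the moduli space for $\beta$ to that for $\beta'$. There are $|n|$ corners, all odd. Cap each with the index-one orientation operator of the short rotation. Its determinant line $o_j$ is oriented by $L$, so reflection preserves its orientation.

Capping produces an operator $\widehat D$ of Maslov index $2w$ on the disc $\Delta$. The moduli space is oriented by
$$\det T\mathcal M\otimes\bigotimes_{\text{corners}}o_j\;\cong\;\det\widehat D\otimes\det\mathbb C^l\otimes\bigotimes_{\text{boundary marks}}T_{z_j}\partial\Delta\otimes(\det\mathfrak{aut}\,\Delta)^{-1}.$$
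Conventional signs depend only on the number and types of the inputs and output, so they agree for $\beta$ and $\beta'$. The other signs are as follows.

* With the trivial spin structure, $\det\widehat D$ is oriented by pinching off a sphere, which identifies the index with $\mathbb R+w\,\mathbb C$. Conjugation acts by $(-1)^w$, as in [FOOO3].
* Conjugation acts by $(-1)^l$ on $\det\mathbb C^l$, by $-1$ on each of the $|n|+r$ lines $T_{z_j}\partial\Delta$, and by $+1$ on $\det\mathfrak{aut}\,\Delta$.
* The order of the inputs is reversed both among the $o_j$ and among the $T_{z_j}\partial\Delta$. These two signs cancel.
* The spin structure contributes $(-1)^{(\partial\beta+\partial\beta')\cdot o}$. The exponent is balanced, zero on $S^2$ and odd on each $P_i$. By (1), this sign is $(-1)^{|n|}$.

The product is $(-1)^{w+l+r}=(-1)^{1+r}$. So the $\bar X_i$-outputs cancel, and $W_{\beta'}=W_\beta$.

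The coefficients of $\mathfrak m_0^b$ are therefore functions on $S^1$. Suppose one is nonconstant, and take such a coefficient $g$ of least area. Since $\delta\mathbf 1=0$, the corresponding one-form coefficient of the relation $\delta\mathfrak m_0^b=0$ reads $dg=0$. This is a contradiction. Finally, $W$ is tame by Corollary 2. ∎

The cancellation also holds for the weights of §2, since they agree on $\beta$ and $\beta'$. The table in §3 gives
$$W_\tau=t_0+W\big(q=T^8e^t,\ s,\ e^{\kappa_it}x_i\big).$$
Since $W$ is tame, $W_\tau\in R\otimes\Lambda$.

Rescaling the $x_i$ by the units $e^{\kappa_it}$ is an automorphism of $R$. The dependence of these units on $t$ contributes $\sum\kappa_ix_i\partial_iW$ to the $t$-derivative, and this lies in the Jacobian ideal. For every choice of $\mathbf p$, we may therefore identify $\operatorname{Jac}(W_\tau)$ with $\operatorname{Jac}(W)$ so that
$$\mathsf{KS}(1)=1,\qquad \mathsf{KS}(\phi_{ik})=\frac{\partial W}{\partial s_{ik}},\qquad \mathsf{KS}([\mathrm{pt}])=q\frac{\partial W}{\partial q}.\tag{4}$$
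Here $q$ and $s$ are specialised after differentiating.

**Lemma 4.** If $Y$ is tame, then $\pi\delta Y$ lies in the ideal $(\partial_1W,\partial_2W,\partial_3W)$ of $\mathbb C[s,x]((q))$.

*Proof.* By parity, only the odd part of $Y$ matters. Differentiating $\mathfrak m_0^b=W\mathbf 1$ gives $\delta X_i=\partial_iW\,\mathbf 1$.

For a one-form $\theta$, forget the mark carrying $\theta$ and integrate along the fibres. By (V1),
$$\pi\delta\theta=\pm\sum_\beta\Big(\int_{\partial\beta}\theta\Big)W_\beta .$$
Since $W_\beta=W_{\beta'}$, we may replace the integral by $\ell_\theta(\beta)=\frac12\int_{\partial\beta+\partial\beta'}\theta$. This function is balanced and vanishes on $S^2$. So (1) gives
$$\pi\delta\theta=\pm\sum_i\ell_\theta(P_i)\,x_i\partial_iW.$$
Apply these formulas to each coefficient of $Y$. ∎

**Proposition 5.** We have $W=c\,q^{-1}x_1x_2x_3+G$, where $G\in\mathbb C[s,x][[q]]$ and
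$$G\equiv f_1(x_1)+f_2(x_2)+f_3(x_3)\pmod q,\qquad f_i=c_{i,a_i}x_i^{a_i}+\sum_{0<k<a_i}(c_{ik}s_{ik}+h_{ik})\,x_i^k.$$
Each $h_{ik}$ is a polynomial in the $s_{ij}$ with $j>k$. The constants $c$ and $c_{ik}$, $1\le k\le a_i$, are nonzero complex numbers.

*Proof.* By (3), $d\ge-1$. If $d=-1$, all $e_i$ vanish. Then there are no interior marks, and $n=(1,1,1)$.

If $d=0$, one $e_i$ equals $1$ and the others vanish. Then $n_j=0$ for $j\ne i$, all marks lie at $p_i$, and
$$a_i-n_i=\sum_{\text{marks }\phi_{ik}}(a_i-k).$$
The case $n_i=0$ is impossible, since a disc of area zero cannot reach $p_i$. This gives the stated form.

It remains to show that the constants are nonzero. We count discs sending $z_0$ to a generic point of $L$. For $c$, the discs have area $1$. For $c_{ik}$, they have $k$ corners at $X_i$, $m_i=k$, and $m_j=0$ for $j\neq i$. They carry one mark $\phi_{ik}$ if $k<a_i$, and none if $k=a_i$.

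*These discs have no nodes.* A nonconstant sphere would cover every $A_j$, and a tree of constant spheres needs two interior marks. So the domain is a tree of discs.

Suppose it has a node, and hence at least two leaves. By stability and the genericity of $z_0$, a constant leaf would carry at least two odd input corners. Odd and even corners alternate on a constant disc, so it would need two nodes. Thus all leaves are nonconstant, which is impossible in area $1$.

In the case of $c_{ik}$, apply the congruence in the proof of Lemma 1 to each component. It shows that only one component covers $A_i$. Some leaf therefore has all $m_j=0$, so its three numbers $n_j=-d$ equal its positive area. Its corners at the two points $X_j$, $j\ne i$, must both be nodes. This is impossible for a leaf.

*The smooth discs.* In area $1$, the disc maps biholomorphically onto $M_+$ or $M_-$.

In the other case, Riemann–Hurwitz says that the map to $S^2$ has total branching $w_0-1=k-1$. Here branching at boundary points and corners counts with weight $\frac12$. The preimage of $p_i$ has local degree $k$, which accounts for all of it. So the boundary is immersed, with convex odd corners. After reflecting if necessary, it follows the orientation of $L$.

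The boundary cannot use the lower edge of $A_j$ for $j\neq i$, since it would then cover $A_j$. Starting from a corner at $X_i$, it must therefore run once around $\partial P_i$ and turn again at $X_i$. Thus the disc is the cyclic $k$-fold cover of $P_i$ branched at $p_i$. Its deck group permutes the $k$ possible positions of $z_0$ transitively.

Each edge of $L$ bounds exactly one of $M_\pm$, and exactly one of $P_i,\iota P_i$. So each fibre of $ev_0$ under consideration is a single point. It is regular: the boundary is immersed, and $\widehat D$ is surjective because it has rank one and Maslov index $2w=2-2l\ge0$. Each count is therefore nonzero. ∎

## 5. Bijectivity

Specialise $q=T^8e^t$ and $s_{ik}\in\Lambda_0$. Write $x,y,z$ for $x_1,x_2,x_3$, and use subscripts for derivatives. Let $J\subset R\otimes\Lambda$ be the Jacobian ideal of $W$.

**Lemma 6.** The $\Lambda_0$-module $R/(R\cap J)$ is free, with basis
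$$1,\qquad x_i^k\quad(1\le i\le 3,\ 0<k<a_i),\qquad zG_z.\tag{5}$$

*Proof.* Put
$$F=qW=c\,xyz+qG,\qquad u=xG_x-zG_z,\qquad v=yG_y-zG_z.$$
Direct expansion gives five identities:
$$qu=xF_x-zF_z,\qquad qv=yF_y-zF_z,\tag{6}$$
$$c\,yu=G_xF_z-G_zF_x,\qquad c\,xv=G_yF_z-G_zF_y,\qquad c\,z(u-v)=G_xF_y-G_yF_x.\tag{7}$$
Let $I=(F_x,F_y,F_z,u,v)\subset R$. By (6), $I\otimes\Lambda=J$. Let $V$ be the free $\Lambda_0$-module on the list (5), and let $N\subset I$ be the submodule
$$N=\Lambda_0\langle\langle y,z\rangle\rangle F_x+\Lambda_0\langle\langle x,z\rangle\rangle F_y+R\,F_z+\Lambda_0\langle\langle x\rangle\rangle u+\Lambda_0\langle\langle y\rangle\rangle v+\Lambda_0\langle\langle z\rangle\rangle zu .$$

*First, $R=V\oplus N$.* Consider the evident map to $R$ from the direct sum of $V$ and these six coefficient modules. Reduce it modulo $q$, so that the target is $(\Lambda_0/q)[x,y,z]$.

The elements $F_x,F_y,F_z$ become $c\,yz,\ c\,xz,\ c\,xy$. So the first three summands of $N$ map isomorphically onto the span of the monomials involving at least two variables.

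Work modulo those monomials. Put $g_i=x_if_i'(x_i)$, which has degree $a_i$, unit leading coefficient and no constant term. Then:

* $zG_z,\ u,\ v$ become $g_3,\ g_1-g_3,\ g_2-g_3$;
* for $k\ge1$, the elements $x^ku,\ y^kv,\ z^ku$ become $x^kg_1,\ y^kg_2,\ -z^kg_3$.

By division with remainder, these elements and the monomials in (5) form a basis. So the map is bijective modulo $q$. Its source and target are $q$-adically complete and torsion-free, so it is bijective.

*Second, $I=N$.* By (6), $(F_x,F_y,F_z)\subset N+qI$. Modulo $(F_x,F_y,F_z)$, the identities (7) say
$$yu=0,\qquad xv=0,\qquad zu=zv,$$
and hence also $xzu=yzv=0$. So every element of $Ru+Rv$ is congruent to one in the last three summands of $N$. Thus $I=N+qI$.

The image of $I$ in $R/N=V$ therefore lies in $\bigcap_jq^jV=0$. Hence $I=N$ and $R/I\cong V$. Since $V$ is torsion-free, $I=R\cap J$. ∎

In particular, (5) is a $\Lambda$-basis of $\operatorname{Jac}(W)$, and $\bigcap_j(J+q^jR)=J$.

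In $\operatorname{Jac}(W)$ we have $0=zW_z=c\,q^{-1}xyz+zG_z$. So (4) and Proposition 5 give
$$\mathsf{KS}(1)=1,\qquad \mathsf{KS}([\mathrm{pt}])=zG_z+q\,\partial_qG,$$
$$\mathsf{KS}(\phi_{ik})\equiv c_{ik}x_i^k+(\text{lower powers of }x_i)\pmod{qR}.$$
Thus the matrix of $\mathsf{KS}$ in the basis (5) has entries in $\Lambda_0$. Modulo $q$, it is triangular with units on the diagonal. It is therefore invertible over $\Lambda_0$.

This proves bijectivity and the last sentence of the theorem.

## 6. Multiplicativity

For tame series, write $Z\sim Z'$ if $\pi Z$ and $\pi Z'$ have the same image in $\operatorname{Jac}(W)$. By Lemma 4, $\delta Y\sim0$ for every tame $Y$.

We will use Stokes' formula in the following form. Consider the discs defining $\mathfrak m_0^b$, with one or two extra interior marks, and possibly a parameter in $[0,1]$. Let $Y$ be the weighted push-forward. It is tame by Corollary 2.

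Suppose that disc bubbling does not separate the extra marks. Then the boundary faces with two disc components are of two kinds.

* The extra marks lie on the component containing $z_0$. The other component then supplies the input $\mathfrak m_0^b=W\mathbf 1$. This contributes zero, by compatibility with forgetting that input.
* The extra marks lie on the other component. These faces, together with $dY$, contribute $\pm\delta Y\sim0$.

Hence **up to $\sim$, disc bubbling may be ignored in Stokes' formula.**

### Step 1: one extra mark

For a differential form $\eta$ on the inertia orbifold, let $Q(\eta)$ be the weighted push-forward with one extra mark carrying $\eta$. We claim that for closed $\eta$,
$$Q(\eta)\sim\mathsf{KS}([\eta])\,\mathbf 1.\tag{8}$$
For a twisted sector there is an exact equality:
$$Q(\phi_{ik})=\frac{\partial\mathfrak m_0^b}{\partial s_{ik}}=\frac{\partial W}{\partial s_{ik}}\,\mathbf 1.\tag{9}$$

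Now let $\eta$ be untwisted. Stokes' formula gives $Q(d\eta')\sim0$, so only the class of $\eta$ matters.

The choice of data on the spaces with the extra mark does not matter either. Given two choices, use (V2) to join them over $[0,1]$, by induction on area and number of marks. Keep the data fixed on discs without the extra mark. Stokes' formula shows that the two versions of $Q(\eta)$ are equivalent.

We may therefore pull the data back under forgetting the extra mark. This is compatible with the boundary faces, because a disc component not carrying that mark is unchanged. The fibres of the forgetful map are the domain curves, and we integrate $\eta$ over them. The only exceptions are constant discs that become unstable, which contribute $\eta|_L$.

For $\eta=1$, the fibre integrals vanish and $Q(1)=\mathbf 1$. For $[\mathrm{pt}]$, choose a two-form supported away from $L$ with integral $1$ on each $A_i$ and $-1$ on each $M_\pm$. Its total integral is $1$, and $\int_\beta\eta=d$ by (1). So $Q(\eta)=q\,\partial_qW\,\mathbf 1$. By (4), this proves (8).

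### Step 2: two twisted sectors

Let $\alpha,\gamma$ be twisted sectors, carried by two extra marks. Forgetting the map and all marks except these two and $z_0$ gives a marked disc $\sigma$. Let $Z(\sigma)$ be the weighted push-forward with $\sigma$ fixed.

Any two smooth $\sigma$ are joined by a path of smooth ones. Over such a path, disc bubbling cannot separate the two marks. So $Z(\sigma)$ is independent of $\sigma$ up to $\sim$.

Apply (V3) to two degenerations.

* The two marks collide and move onto a sphere bubble. Push-forward from the sphere moduli spaces at the node gives a closed form representing $\alpha\bullet_\tau\gamma$, by the definition of the quantum product. The limit of $Z(\sigma)$ is $Q(\alpha\bullet_\tau\gamma)$.
* The two marks move onto separate disc bubbles. The limit is $\mathfrak m_2^b(Q(\alpha),Q(\gamma))$. By (9) and unitality, this equals $\partial_\alpha W\,\partial_\gamma W\,\mathbf 1$.

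In both cases the weights factor correctly: $d$ is additive, and distributing the bulk marks among the components splits the factor $1/l!$.

These coefficientwise limits preserve $\sim$. Indeed, by Corollary 2 the truncations of $\pi Z(\sigma)$ below order $q^j$ lie in a fixed finite-dimensional complex vector space. In that space, specialising into $J+q^jR$ is a linear condition, hence a closed one. Finally, $\bigcap_j(J+q^jR)=J$.

The two limits are therefore equivalent, and (8) gives
$$\mathsf{KS}(\alpha\bullet_\tau\gamma)=\mathsf{KS}(\alpha)\,\mathsf{KS}(\gamma).\tag{10}$$

### Step 3: the point class

Since $\mathsf{KS}(1)=1$, equation (10) holds for all $\alpha,\gamma$ in the span $H'$ of $1$ and the twisted sectors. This span is the hyperplane $\langle\,\cdot\,,1\rangle=0$.

Let $S$ be the set of $\alpha$ for which (10) holds for every $\gamma$. By associativity, $S$ is a subalgebra.

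Take $\alpha=\phi_{ik}$ and $j\ne i$, and put $\xi=\phi_{j,1}$ and $\zeta=\phi_{j,a_j-1}$. The Frobenius property gives
$$\langle\alpha\bullet_\tau\xi,1\rangle=0,\qquad\langle\xi\bullet_\tau\zeta,1\rangle=1/a_j.$$
So $\alpha\bullet_\tau\xi$ lies in $H'$, while $\xi\bullet_\tau\zeta$ spans a complement to $H'$. Then
$$\mathsf{KS}\big(\alpha\bullet_\tau(\xi\bullet_\tau\zeta)\big)=\mathsf{KS}\big((\alpha\bullet_\tau\xi)\bullet_\tau\zeta\big)=\mathsf{KS}(\alpha)\mathsf{KS}(\xi)\mathsf{KS}(\zeta)=\mathsf{KS}(\alpha)\,\mathsf{KS}(\xi\bullet_\tau\zeta).$$
Hence $\alpha\in S$. Thus $S$ contains $H'$, and therefore also $\xi\bullet_\tau\zeta$. So $S$ is the whole algebra.

Therefore $\mathsf{KS}_\tau$ is a unital ring homomorphism. Together with §5, this proves the theorem. ∎
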